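\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}_{n,j}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lb}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\title[Anomalies of configuration space integrals]
{The anomalies of configuration space integrals for long knots and the Haefliger invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Long knots; Graph complex; Hidden faces; Haefliger invariant}

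\begin{document}

\begin{abstract}
Let $I$ be Sakai's configuration space integral, from a graph complex to the de Rham complex of the space of long $j$-knots in $\R^n$, where $j\ge2$ and $n-j\ge2$. For the rotation invariant volume forms we prove that
(1) $I$ is a cochain map on graphs with at most $g$ loops exactly when $n-j$ is even and either $g=0$, or $g=1$ and $n$ is odd, or $g=1$, $j=2$ and $n\ge6$,
(2) local correction terms can make it a cochain map exactly when $n$ is even or $g\le1$, and one non-local form suffices in all other cases, and
(3) for trees the anomaly and its correction are given by closed formulas. In particular the correction term in Sakai's formula for the Haefliger invariant cannot be omitted, and is $\pm1/24$ times a Chern--Simons integral of the induced metric.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide when configuration space integrals for long knots commute with the differentials, and to repair them when they do not.

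\begin{defn}
Throughout, $j\ge2$ and $q:=n-j\ge2$. We write $\K$ for the space of smooth embeddings $\R^j\to\R^n$ that agree with the standard inclusion $\iota_0$ outside $[-1,1]^j$. We write $\I$ for the space of linear injections $\R^j\to\R^n$, and $D:\K\times\R^j\to\I$ for the map $(f,x)\mapsto df_x$.
\end{defn}

Following work of Bott and Taubes \cite{BT}, Cattaneo and Rossi \cite{CR} and Watanabe \cite{Wa}, Sakai \cite{S} defined a graph complex $\D=\bigoplus_g\D_g$, graded by the number $g$ of loops, and a map $I:\D\to\Omega^*(\K)$. He proved that $I$ is a cochain map if $q$ is even and $g=0$, or if $n,j$ are odd and $g=1$ \cite[Theorem 1.2]{S}. In the other cases the hidden faces of the configuration spaces, where three or more points collide, might contribute. Sakai and Watanabe \cite{SW} dealt with them for certain one-loop cocycles, and Yoshioka \cite{Y1} for a two-loop cocycle. Yoshioka \cite{Y2} later obtained a cochain map with arbitrarily many loops by enlarging the complex and passing to long knots modulo immersions. He records as unknown whether the integrals themselves form a cochain map.

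Our first theorem answers this question. Put $\D_{\le g}=\D_0\oplus\dots\oplus\D_g$. The map $I$ depends on \emph{volume forms} on $S^{n-1}$ and $S^{j-1}$, by which we mean top forms of integral one whose densities are non-negative and even. We call the rotation invariant ones \emph{round}.

\begin{thm}\label{thm:sharp}
For the round volume forms, $I$ is a cochain map on $\D_{\le g}$ if and only if $q$ is even and one of the following holds:
\begin{enumerate}
\item $g=0$;
\item $g=1$ and $n$ is odd;
\item $g=1$, $j=2$ and $n\ge6$.
\end{enumerate}
If $q$ is odd or $g\ge2$, then no choice of volume forms makes $I$ a cochain map on $\D_{\le g}$.
\end{thm}

Correction terms are therefore necessary. A \emph{local correction} of $I$ is a linear map $\tilde I$ such that each $\tilde I(\Gamma)-I(\Gamma)$ is a finite sum of integrals of the following kind. One collapses some disjoint subgraphs of $\Gamma$, each with at least three vertices, to points on the knot, and inserts at each new point a form $D^*\alpha$ with $\alpha\in\Omega^*(\I)$. The term added in \cite[Theorem 1.3]{S} for one particular cocycle is of this kind.

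\begin{thm}\label{thm:corr}
Use the round volume forms.
\begin{enumerate}
\item If $n$ is even, some local correction of $I$ is a cochain map $\D\to\Omega^*(\K)$.
\item If $n$ is odd, a local correction that is a cochain map on $\D_{\le g}$ exists if and only if $g\le1$.
\item If $n$ is odd, there is a form $\Upsilon\in\Omega^{2n-4}(\K\times\R^j)$ such that $I$ can be corrected to a cochain map $\D\to\Omega^*(\K)$ by inserting forms $D^*\alpha\wedge\Upsilon^a$, $a\ge0$.
\end{enumerate}
\end{thm}

For trees everything is explicit. Let $T=\iota(\R^j)$ and $N=T^\perp$ be the tautological bundles over $\I$, with the connections obtained by orthogonal projection. In the frame $\iota$ the connection matrix of $T$ is $\mathbf a=(\iota^T\iota)^{-1}\iota^Td\iota$. Suppose $q=2k+1$, let $\bar p_k$ be the polarization of the degree $2k$ part of $\det(1+X/2\pi)^{-1}$, and put
\begin{equation}\label{eq:mu}
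\mu=2k\int_0^1\bar p_k(\mathbf a,F_\lambda,\dots,F_\lambda)\,d\lambda,\qquad F_\lambda=\lambda\,d\mathbf a+\lambda^2\mathbf a^2 .
\end{equation}
A \emph{star} is a graph in which one vertex in $\R^n$ is joined to $2a+1\ge3$ vertices on the knot, and there are no other edges.

\begin{thm}\label{thm:tree}
Let $q=2k+1$, use the round volume forms, and let $p=p_k(N)$ be the top Pontryagin form of $N$.
\begin{enumerate}
\item Among the hidden faces of trees only the stars contribute. A star with $2a+1$ edges contributes the form $\pm(p/4)^a$.
\item One obtains a cochain map on $\D_0$ by summing over all sets of disjoint stars, collapsing them, and inserting $\mp4^{-a}\mu p^{a-1}$ for each star with $2a+1$ edges.
\item Let $2n-3j-3\ge0$ and let $H$ be the graph cocycle of \cite[Theorem 1.3]{S}. The class $\mathcal H$ of that theorem, which is the Haefliger invariant up to sign when $(n,j)=(6k,4k-1)$, is represented by
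\[
I(H)\mp\frac1{24}\int_{\R^j}D^*\mu .
\]
The form $I(H)$ is not closed, for these or any other volume forms.
\end{enumerate}
The signs depend only on the orientation conventions.
\end{thm}

Whether $I(H)$ is closed was left undecided in \cite[\S5.9]{S}. On a single knot, $D^*\mathbf a$ is the matrix of Christoffel symbols, so the correction to the Haefliger invariant depends only on the induced metric on $\R^{4k-1}$. For long $3$-knots in $\R^6$ it is
\[
\mp\frac1{192\pi^2}\int_{\R^3}D^*\tr\Big(\mathbf a\,d\mathbf a+\frac23\mathbf a^3\Big).
\]
Other formulas for this invariant use Seifert surfaces \cite{Ta} or projections \cite{GT}.

We compute the faces by writing each edge as an integral of a Gaussian form. For graphs in $\R^n$ without a knot this device comes from \cite{GKW,BG,WW}, where it gives vanishing theorems, and the resulting form was identified with a Pfaffian in \cite{BH}. The treatment of face integrals as Maurer--Cartan elements up to gauge equivalence follows \cite{KW,TW}, where series with the coefficients $4^{-a}$ also occur. The cohomology class of the contribution of a star is a formula of Bott and Cattaneo \cite{BC}.

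We do not decide whether some non-round volume forms make $I$ a cochain map on $\D_1$ when $n,j$ are even and the round ones do not. Nor do we study the kernel or image of $\tilde I$ on cohomology.

In \S\ref{sec:graphs} and \S\ref{sec:integral} we fix the formalism and state the computation of the faces. We deduce Theorem \ref{thm:tree} in \S\ref{sec:haefliger} and Theorem \ref{thm:corr} in \S\ref{sec:corr}, using results proved in the last two sections. Faces that vanish are treated in \S\ref{sec:vanish}. Faces that do not are treated in \S\ref{sec:nonvanish}, which ends with the proof of Theorem \ref{thm:sharp}.

\section{Graph complexes}\label{sec:graphs}

\subsection{Graphs}
As in \cite{S}, a graph has \emph{i-vertices}, which will lie on the knot, \emph{e-vertices}, which will lie in $\R^n$, \emph{$\theta$-edges} and \emph{$\eta$-edges}. Our graphs are connected, the two ends of an edge are distinct, and the ends of an $\eta$-edge are i-vertices. A graph is \emph{simple} if no two edges of the same type have the same ends. We write $s,t,E_\theta,E_\eta$ for the numbers of i-vertices, e-vertices, $\theta$-edges and $\eta$-edges, and
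\[
E=E_\theta+E_\eta,\qquad \ord\Gamma=E_\theta-t,\qquad b_1(\Gamma)=E-s-t+1 .
\]

Let $R$ be a commutative differential graded algebra. An \emph{$R$-graph} is a graph whose vertices are labeled, multilinearly, by elements of $R$. To fix signs, we regard it as a graded commutative word in its vertices, directed edges and labels. An i-vertex, an e-vertex, an $\eta$-edge and a $\theta$-edge have degrees $-j$, $-n$, $j-1$ and $n-1$. Reversing an $\eta$-edge or a $\theta$-edge gives the sign $(-1)^j$ or $(-1)^n$. The differential $d$ acts on the labels.

Suppose that $R$ has an augmentation, with kernel $\bar R$. An $R$-graph is \emph{admissible} if every e-vertex has valence at least three and label $1$, and every i-vertex meets a $\theta$-edge or has its label in $\bar R$.

\subsection{Weights}
A \emph{weight} $h$ of degree $r$ is a linear function, with values in $R$, on unlabeled graphs with at least two vertices, such that the word $h(\Gamma)v$ has degree $|\Gamma|+r$. Here $v$ is an i-vertex if $\Gamma$ has one, and an e-vertex otherwise. It defines an operator on $R$-graphs,
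\[
\hat h\,\Gamma=\sum_A\pm\Gamma/A .
\]
The sum is over the sets $A$ of at least two vertices whose full subgraph $\Gamma_A$ is connected. In the $A$-term we move $\Gamma_A$ to the front of the word and replace it by $h(\Gamma_A)v$. The new vertex $v$ inherits the remaining edges and the labels of the vertices of $A$.

In a commutator $[\hat h,\hat h']$ the terms in which disjoint sets are collapsed cancel. So the commutator is the operator of a weight $[h,h']$, and the weights form a differential graded Lie algebra. A weight is \emph{simple} if it vanishes on non-simple graphs. Simple weights form a subalgebra, and their operators preserve the span of the non-simple graphs.

A weight $w$ of degree one is \emph{Maurer--Cartan} if $dw+\frac12[w,w]=0$. Two such weights $w,w'$ are \emph{equivalent through} a weight $h$ of degree zero if
\[
(d+\hat w)\,e^{\hat h}=e^{\hat h}\,(d+\hat w').
\]
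The exponential is a finite sum on each graph.

We use the standard fact that homotopic Maurer--Cartan elements are equivalent. Namely, if $w_\lambda+d\lambda\,h_\lambda$ is a Maurer--Cartan weight with values in forms on $B\times[0,1]$, then $\partial_\lambda w_\lambda=[d+w_\lambda,h_\lambda]$. So $w_0$ and $w_1$ are equivalent through the logarithm of the ordered exponential of $h_\lambda$. This is a sum of integrals of iterated brackets of the $h_\lambda$, finite on each graph.

\subsection{The complex $\D$}
Let $L$ be the graph with two i-vertices and one $\theta$-edge, and let $G$ be $L$ with an $\eta$-edge added. By symmetry $L=0$ if $q$ is odd and $G=0$ if $n$ is odd. Let $\mathsf L$, $\mathsf G$ and $\mathsf S_a$ be the weights that are $\pm1$ on $L$, on $G$ and on the star with $2a+1$ edges respectively, and zero elsewhere. Let $\delta_0$ be the weight that is $\pm1$ on the three graphs with one edge other than $L$, and zero elsewhere. The signs come from the boundary orientations and are fixed by Proposition \ref{prop:faces}.

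Let $R_0$ be the free graded commutative algebra on $\ell$, of degree $q$, and $\gamma$, of degree $n-1$. Here $\ell$ is omitted if $q$ is odd and $\gamma$ is omitted if $n$ is odd. Sakai's complex $\D$ is the space of admissible $R_0$-graphs modulo the non-simple ones. Its differential is the operator of
\[
\delta=\delta_0+\ell\,\mathsf L+\gamma\,\mathsf G .
\]
The labels $\ell$ and $\gamma$ are the small and double loops of \cite{S}, and $g$ is $b_1$ plus the number of labels $\gamma$.

\section{Configuration space integral}\label{sec:integral}

\subsection{Local models}
A \emph{local model} over a manifold $B$ consists of an oriented Euclidean bundle $V$ of rank $n$, an injection $\iota:B\times\R^j\to V$, and a closed $(n-1)$-form $\theta$ on the sphere bundle $S(V)$. We require that $\theta$ has fiber integral one and that the antipodal map multiplies it by $(-1)^n$. Put $T=\iota(\R^j)$ and $N=T^\perp$.

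Place the i-vertices of a graph $\Gamma$ in $\R^j\cong T$ and the e-vertices in $V$. Let $\hat C_\Gamma\to B$ be the compactified bundle of such configurations modulo dilations and translations. The translations are by $T$ if $s>0$ and by $V$ if $s=0$. Pull back $\theta$ and $vol_{S^{j-1}}$ by the directions of the $\theta$- and $\eta$-edges, and let $\omega_\Gamma$ be the product. The \emph{face weight} $w(\Gamma)\in\Omega^*(B)$ is the fiber integral of $\omega_\Gamma$. If $s>0$, then
\begin{equation}\label{eq:degree}
\deg w(\Gamma)=j\,b_1(\Gamma)+q\ord\Gamma-E+1 .
\end{equation}

The \emph{standard model} has $B=\I$, $V=\R^n$ and $\theta=vol_{S^{n-1}}$. In this model the weight of a graph without $\eta$-edges is pulled back from the oriented Grassmannian $\Gr_j(\R^n)$.

\subsection{Stokes' theorem}
Augment $\Omega^*(\I)$ by restriction to $\iota_0$. For an $\Omega^*(\I)$-graph whose e-vertices have label $1$, define $I(\Gamma)$ as in \cite[\S3]{S}, with a factor $D^*\alpha$ at each i-vertex labeled $\alpha$. It vanishes on non-simple graphs. For a single i-vertex we write $\lb\alpha=I(\alpha v)=\pm\int_{\R^j}D^*\alpha$. Sakai's map is recovered by substituting for $\ell$ and $\gamma$ the coefficients of $\mathsf L$ and $\mathsf G$ in the standard face weight $w$. Then $\delta$ becomes the part of $w$ supported on graphs with two vertices.

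\begin{prop}\label{prop:stokes}
The face weight of any local model is Maurer--Cartan. For the standard model and any admissible $\Gamma$,
\[
dI(\Gamma)=I\big((d+\hat w)\Gamma\big).
\]
\end{prop}

\begin{proof}
The faces are described in \cite[\S\S5.2--5.4]{S}. The face where the vertices of $A$ collide is a pull-back of $\hat C_{\Gamma_A}$ to the configuration space of $\Gamma/A$. If $\Gamma_A$ is disconnected it contributes nothing, because one component can be translated. Otherwise it contributes the $A$-term of $\hat w\Gamma$. We orient $\hat C_{\Gamma_A}$ so that this holds with the sign $+$.

Suppose that $a$ i-vertices and $b$ e-vertices go to infinity. If one of them has its label in $\bar R$, the integrand vanishes there. If all vertices escape, the integrand is invariant under translations and its integral vanishes. In the remaining case the escaping vertices meet at least $a+b$ edges, of which at least $(a+3b)/2$ are $\theta$-edges. These edges have total degree at least
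\[
(j-1)(a+b)+q(a+3b)/2\ge ja+nb,
\]
and their forms come from a space of dimension $ja+nb-1$. This proves the formula.

The faces of $\hat C_\Gamma$ are the products $\hat C_{\Gamma/A}\times_B\hat C_{\Gamma_A}$, and Stokes' theorem on $\hat C_\Gamma$ is the Maurer--Cartan equation. The signs agree because such a product is a corner of the configuration space, and so receives opposite orientations from the two faces that contain it.
\end{proof}

\subsection{Models given by connections}
From now on the volume forms are round unless we say otherwise. An oriented Euclidean bundle $V$ of rank $r$, with a metric connection of curvature $\Omega$, has the Thom form of Mathai and Quillen \cite{MQ},
\begin{equation}\label{eq:MQ}
U_V=\pm(2\pi)^{-r/2}\int d\chi\,\exp\Big(-\tfrac12|u|^2+\chi^T\nabla u-\tfrac12\chi^T\Omega\chi\Big).
\end{equation}
Here $u\in V$, and the integral is the Berezin integral in odd variables $\chi_1,\dots,\chi_r$. This form is multiplicative for direct sums. Its restriction to the zero section is the Euler form $e(V)$, which is zero for odd $r$. For odd $r$ let $p(V)=p_{(r-1)/2}(V)$ be the top Pontryagin form.

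Integrating $U_V$ along rays gives a form $\psi$ on $S(V)$ of fiber integral one, with $d\psi=\pm e(V)$. The antipodal map multiplies it by $(-1)^r$, and for the trivial connection it is the round volume form.

A \emph{connection model} is a local model with $\theta=\psi+\gamma$, where $\gamma\in\Omega^{n-1}(B)$, and $\gamma=0$ if $n$ is odd. It is \emph{split} if $\iota$ is isometric and parallel. In that case $e(V)=0$ and $\gamma$ is closed. The standard model is a connection model, but it is not split.

The next proposition is proved in \S\ref{sec:vanish}. In it $p$ is a variable of degree $2q-2$, omitted if $q$ is even.

\begin{prop}\label{prop:faces}
There is a simple Maurer--Cartan weight $m(\ell,p,\gamma)$ with values in $R_0[p]$ such that
\[
m(\ell,0,\gamma)=\delta,\qquad m(\ell,p,0)=\delta_0+\ell\,\mathsf L+\sum_{a\ge1}(p/4)^a\,\mathsf S_a ,
\]
and the following hold.
\begin{enumerate}
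\item The face weight of a split model is $m(e(N),p(N),\gamma)$.
\item On trees, the face weight of the standard model is $m(e(N),p(N),0)$.
\item On graphs without i-vertices, the face weight of a connection model is $\delta_0$ if $n$ is even, and $\delta_0+\sum_{a\ge1}p(V)^a\Theta_a$ if $n$ is odd. Here $\Theta_a$ is a real-valued weight supported on the graph with two e-vertices and $2a+1$ edges.
\end{enumerate}
\end{prop}

\section{The Haefliger invariant}\label{sec:haefliger}

Let $q=2k+1$. If $S$ is the second fundamental form of $T$, the curvatures of $T$ and $N$ are $S^TS$ and $SS^T$. The entries of $S$ are $1$-forms, so $\tr(S^TS)^a=-\tr(SS^T)^a$ for $a\ge1$. Hence the total Pontryagin forms of $T$ and $N$ are inverse to each other, and the Chern--Simons form \eqref{eq:mu} satisfies
\[
d\mu=p(N).
\]

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Part (1) is Proposition \ref{prop:faces}(2).

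For (2), put $\sigma=\sum_{a\ge1}4^{-a}p^{a-1}\mathsf S_a$. On trees $w=\delta_0+p\sigma$ and $\delta=\delta_0$. The Maurer--Cartan equation for $m$ holds with $p$ a free variable, so we may divide it by $p$:
\[
[\delta_0,\sigma]+\tfrac12p\,[\sigma,\sigma]=0 .
\]
Put $h=-\mu\sigma$ and $Q=d+\delta_0+p\sigma$. Then $[Q,h]=-p\sigma+\mu[\delta_0+p\sigma,\sigma]$. Since $\mu^2=0$, we have $[[Q,h],h]=-\mu p[\sigma,\sigma]$, and the higher brackets vanish. Therefore
\[
e^{-h}Qe^{h}=d+\delta_0+\mu\big([\delta_0,\sigma]+\tfrac12p\,[\sigma,\sigma]\big)=d+\delta_0 .
\]
By Proposition \ref{prop:stokes}, $I\circ e^{\hat h}$ is a cochain map on $\D_0$. A star that contains a previously collapsed vertex gives a factor $\mu^2=0$. So $e^{\hat h}$ is the sum over sets of disjoint stars described in (2).

For (3), let $Y$ be the star with three edges, which has coefficient $1/6$ in $H$. By \cite[\S5.9]{S}, $dI(H)=\frac16\lb{w(Y)}$, and $\mathcal H$ is represented by $I(H)-\lb{\mu'}$, where $\mu'$ is a primitive of $w(Y)/6$. By (1) we may take $\mu'=\pm\mu/24$.

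The condition $2n-3j-3\ge0$ says that $\deg w(Y)=4k>j$. So $\lb{w(Y)}\neq0$ for all volume forms, by Lemmas \ref{lem:inj} and \ref{lem:Y}.
\end{proof}

\section{Correction terms}\label{sec:corr}

\subsection{Deformation to a split model}
For $\iota\in\I$ let $v_1,\dots,v_j$ be the columns of $\iota(\iota^T\iota)^{-1/2}$. Let $\nu\in\Omega^{2n-3}(\I)$ be the pull-back by $(v_1,v_2)$ of the invariant top form of integral one on the Stiefel manifold $V_{n,2}$.

Let $\nabla^a$ be the connection on $\I\times\R^n$ for which $v_1,\dots,v_a$ are parallel and which is the projected connection on their orthogonal complement. Join $\nabla^0$ to $\nabla^2$, and then $\nabla^2$ to $\nabla^j$, by segments, smoothly parametrized by $\lambda\in[0,1]$. At the same time replace $\iota$ by $\iota(\iota^T\iota)^{-\lambda/2}$. This gives a bundle $V$ with connection over $\I\times[0,1]$.

The Euler form of $V$ vanishes at $\lambda=0$. So for even $n$ we can choose $\gamma$, vanishing at $\lambda=0$, such that $\psi+\gamma$ is closed. We obtain a connection model that is standard at $\lambda=0$ and split at $\lambda=1$. Let $W$ be its face weight.

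The coefficients $\tilde\ell$ and $\tilde\gamma$ of $\mathsf L$ and $\mathsf G$ in $W$ are closed forms. Hence
\[
W'=m\big(\tilde\ell,\,d(\lambda\mu),\,\tilde\gamma\big)
\]
is also Maurer--Cartan. By Proposition \ref{prop:faces},
\begin{equation}\label{eq:ends}
W|_{\lambda=0}=w,\qquad W|_{\lambda=1}=W'|_{\lambda=1},\qquad W'|_{\lambda=0}=\delta .
\end{equation}
Over $\{\iota_0\}\times[0,1]$ the model is constant and split, so $W$ and $W'$ both restrict to $\delta_0$ there.

If $n$ is odd, then for some function $\phi$
\begin{equation}\label{eq:P}
p(V)=\phi(\lambda)\,d\lambda\wedge\nu .
\end{equation}
Indeed, on the first segment $p(V)$ comes from an $SO(n)$-invariant form of top degree on $V_{n,2}\times[0,1]$. On the second it vanishes, because $v_1$ and $v_2$ are parallel.

\subsection{The equivalence}
Put $R=\Omega^*(\I)$ if $n$ is even. If $n$ is odd put $R=\Omega^*(\I)[\Upsilon]$, where $\Upsilon\in\bar R$ is a variable with $d\Upsilon=\nu$.

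\begin{prop}\label{prop:gauge}
The weights $w$ and $\delta$ are equivalent through a simple weight $h$ with values in $\bar R$, supported on graphs that have at least three vertices and an i-vertex. If the equivalence is required only on graphs with $b_1\le1$, then $\Upsilon$ is not needed.
\end{prop}

\begin{proof}
We postpone the condition on the number of vertices to Step 4.

\emph{Step 1: $n$ even.} The weight $W$ is simple, because $\theta$ has odd degree and $vol_{S^{j-1}}^2=0$. Both $W$ and $W'$ equal $\delta_0$ on graphs without i-vertices, by Proposition \ref{prop:faces}(3). So the two homotopies in \eqref{eq:ends} give $h$.

\emph{Step 2: $n$ odd, with multiple $\theta$-edges allowed.} Let $\kk^+$ be the Lie algebra of $\bar R$-valued weights that vanish on every graph with an e-vertex of valence at most two, with a multiple $\eta$-edge, or with no $\theta$-edge.

This algebra is preserved by $[\delta_0,\cdot\,]$, by the usual cancellations. The contractions of the two edges at a bivalent e-vertex cancel each other. The contraction of the edge at a univalent e-vertex cancels the term in which all other vertices are collapsed first.

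Let $\kk\subset\kk^+$ consist of the weights that also vanish on graphs without i-vertices. We use the same names over $\I\times[0,1]$.

By Lemma \ref{lem:elem} and Proposition \ref{prop:faces}, we have $W-\delta_0\in\kk^+$ and $W'-\delta_0\in\kk$. By \eqref{eq:P}, $W$ equals $\delta_0+\phi\,d\lambda\,\nu\,\Theta_1$ on graphs without i-vertices. Put
\[
u=\phi\,d\lambda\,\Upsilon\,\Theta_1\in\kk^+,\qquad W''=W+du+[W,u].
\]
The added term is closed for $d+[W,\cdot\,]$ and is a multiple of $d\lambda$. So $W''$ is Maurer--Cartan and has the same ends as $W$.

On graphs without i-vertices, $du$ cancels the $\Theta_1$-term of $W$, and $[W,u]=[\delta_0,u]$. The latter vanishes there, since a graph with three vertices and four edges has a vertex of valence at most two. Thus $W''-\delta_0\in\kk$, and $w$ and $\delta$ are equivalent through an element of $\kk$.

\emph{Step 3: $n$ odd, removal of the multiple edges.} Let $\kk^s\subset\kk$ be the subalgebra of simple weights, and give both algebras the differential $d+[\delta_0,\cdot\,]$. They are the products of their parts of fixed order $r\ge1$. The differential preserves the order and the bracket adds orders.

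The Goldman--Millson theorem, in the form of \cite[Theorem 1.1]{DR}, says that a map of complete filtered differential graded Lie algebras which is a quasi-isomorphism on each term of the filtration is a bijection on equivalence classes of Maurer--Cartan elements. It therefore suffices to show that $\kk/\kk^s$ is acyclic in each order.

In order $r$ this quotient is $\Hom(M_r,\bar R)$, where $M_r$ is spanned by the graphs that have a multiple $\theta$-edge and are not excluded by the definition of $\kk$. Filter $M_r$ by the number $s$ of i-vertices. The associated graded differential contracts the $\theta$-edges that meet an e-vertex.

Number the i-vertices and forget the $\eta$-edges. We are then in Kontsevich's graph complex for $s$ points in $\R^n$. That complex maps quasi-isomorphically to the cohomology of the configuration space, both when multiple edges are allowed \cite[\S9]{Tu} and when they are set to zero \cite[Theorem 8.1]{LV}. (Edges with equal ends vanish because $n$ is odd.) So its subcomplex of graphs with a multiple edge is acyclic.

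This subcomplex splits according to the partition of the i-vertices into $\theta$-components. Whether given $\eta$-edges make the graph connected depends only on that partition. Taking direct summands and coinvariants of the symmetric group shows that the associated graded of $M_r$ is acyclic. Hence $M_r$ and $\Hom(M_r,\bar R)$ are acyclic.

The number $b_1$ is additive under collapsing. So Steps 2 and 3 can also be carried out for weights defined only on graphs with $b_1\le1$. There $\Theta_1=0$, and $\Upsilon$ does not occur.

\emph{Step 4.} For degree reasons the part of $h$ on graphs with two vertices is $h_2=\alpha\mathsf L+\beta\mathsf G$. It is closed, because $w$ and $\delta$ agree on such graphs. Differentiating the identity $[\delta,\delta]=0$ in the variables $\ell$ and $\gamma$ gives $[\delta,\mathsf L]=[\delta,\mathsf G]=0$. So $h_2$ commutes with $d+\delta$, and we may replace $e^h$ by $e^he^{-h_2}$.
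\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Let $n$ be odd. Proposition \ref{prop:two} gives a cocycle $\Gamma_2\in\D_2$ with three vertices such that
\[
dI(\Gamma_2)=\lb{w(\Gamma_2)},\qquad [w(\Gamma_2)]=\pm\tfrac12[\nu]\ne0 .
\]
A local correction sends $\Gamma_2$ to $I(\Gamma_2)+\lb\beta$ for some $\beta$. Its differential $\lb{w(\Gamma_2)+d\beta}$ is not zero, by Lemma \ref{lem:inj}. This proves the ``only if'' part of (2).

The same formulas show that $\int_{\R^j}D^*\nu$ is exact on $\K$. By the Poincar\'e lemma with compact supports along $\R^j$, the form $D^*\nu$ has a primitive supported in $\K\times[-1,1]^j$. We insert this primitive for the label $\Upsilon$. Proposition \ref{prop:stokes} remains true, with the same proof.

Now for any $n$ put $\tilde I=I\circ e^{\hat h}$, with $h$ as in Proposition \ref{prop:gauge}. It vanishes on non-simple graphs because $h$ is simple. The operator $\hat h$ preserves admissibility because $h$ has values in $\bar R$. Hence
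\[
d\tilde I=I(d+\hat w)e^{\hat h}=Ie^{\hat h}(d+\hat\delta)=\tilde I\hat\delta\quad\text{on }\D .
\]
This proves (1) and (3). The last sentence of Proposition \ref{prop:gauge} gives the rest of (2).
\end{proof}

\section{Vanishing results}\label{sec:vanish}

\subsection{Symmetries}
The following arguments are standard; compare \cite{Ko} and \cite[\S5.7]{S}.

\begin{lem}\label{lem:elem}
In any local model, $w(\Gamma)=0$ in each of these cases:
\begin{enumerate}
\item an i-vertex is a cut vertex of $\Gamma$;
\item $\Gamma$ has a univalent e-vertex and at least three vertices;
\item $\Gamma$ has a bivalent e-vertex, or consists of two parts joined by exactly two edges, both of type $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), dilate one side about the cut vertex. In (2), move the vertex along its edge. These motions are non-trivial on the fibers of $\hat C_\Gamma$ and preserve all directions, so the integral vanishes.

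In (3), let $y\in\R^r$ be the position of the vertex ($r=n$) or of one part ($r=j$). The two edge vectors have the form $y+a$ and $y+a'$. The involution $y\mapsto-y-a-a'$ multiplies the orientation by $(-1)^r$. It reverses and exchanges the two vectors, so it multiplies the form by $(-1)^{r-1}$.
\end{proof}

\subsection{Gaussian integration}
Subbundles always carry the projected connection.

\begin{lem}\label{lem:MQ}
Let $\EE=\EE'\oplus\EE''$ be an orthogonal splitting, not necessarily parallel. The integral of $U_\EE$ along the fibers of the projection $\EE\to\EE''$ is $\pm U_{\EE''}$.
\end{lem}

\begin{proof}
Write $\nabla=\left(\begin{smallmatrix}\nabla'&S\\-S^T&\nabla''\end{smallmatrix}\right)$. The lower diagonal block of the curvature is $\Omega''-S^TS$. The fiber integral requires all the differentials $du'$, and in \eqref{eq:MQ} they come with all the variables $\chi'$. So we may put $\chi'=0$ in the rest of the exponent, which becomes
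\[
-\tfrac12|u'|^2-\tfrac12|u''|^2+\chi''^T\nabla''u''-\chi''^TS^Tu'-\tfrac12\chi''^T(\Omega''-S^TS)\chi'' .
\]
The Gaussian integral over $u'$ gives the factor $\exp(-\frac12\chi''^TS^TS\chi'')$, which cancels the term containing $S^TS$.
\end{proof}

For $\tau\in\R_{>0}^E$ we also write $\tau$ for the diagonal matrix with these entries. Let $\Delta\subset\R_{>0}^E$ be a slice for the dilations; it has dimension $E-1$. Put $\Xi=\tau^{-1}d\tau$.

\begin{lem}\label{lem:euler}
Let $C\subset\R^E$ be a subspace of codimension $r$, and let $Z=(\tau C)^\perp$, a bundle over $\Delta$. For an oriented Euclidean bundle $V$ with a metric connection,
\[
e(Z\otimes V)=\begin{cases}\pm e(V)^r&\text{if $V$ has even rank},\\ \pm e(Z)\,p(V)^{r/2}&\text{if $V$ has odd rank and $r$ is even},\\0&\text{otherwise},\end{cases}
\]
as differential forms.
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto $Z$ and put $Q=1-P$. Then $dQ=P\Xi Q+Q\Xi P$. Since $\Xi$ is a diagonal matrix of $1$-forms, $\Xi^2=0$. So the curvature of $Z$ is
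\begin{equation}\label{eq:curv}
\Omega_Z=P\Xi Q\Xi P=-(P\Xi P)^2 .
\end{equation}
Even powers of a matrix of $1$-forms have trace zero. Hence all Pontryagin forms of $Z$ vanish.

The Pfaffian of $\Omega_Z\otimes1+1\otimes\Omega_V$ is an invariant polynomial in $\Omega_Z$ and $\Omega_V$. Evaluation on maximal tori shows that it is the stated expression modulo the Pontryagin forms of $Z$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:faces}}
Consider a connection model. Let $w^\psi(\Gamma)$ be the face integral with $\psi$ in place of $\theta$. Let $\EE$ be the sum of one copy of $V$ for each $\theta$-edge and one trivial bundle $\R^j$ for each $\eta$-edge. Let $X$ be the vector bundle of all positions of the vertices modulo translations. For $z\in X$ let $z_e$ be the vector of the edge $e$, and put $\Phi(z,\tau)=(\tau_ez_e)_e\in\EE$.

By the definition of $\psi$, $\pm w^\psi(\Gamma)$ is the fiber integral of $\Phi^*U_\EE$ over $S(X)\times\R_{>0}^E$. It converges absolutely: in the variables $\tau_e|z_e|$ the integrand is smooth on $\hat C_\Gamma\times[0,\infty)^E$ and has Gaussian decay.

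Since $\Phi(cz,\tau/c)=\Phi(z,\tau)$, we may integrate over $X\times\Delta$ instead. As $\Gamma$ is connected, $\Phi$ identifies $X\times\Delta$ with a subbundle $\EE'\subset\EE$ over $B\times\Delta$. Fubini's theorem and Lemma \ref{lem:MQ} give
\begin{equation}\label{eq:master}
w^\psi(\Gamma)=\pm\int_\Delta e(\EE'^\perp).
\end{equation}

\emph{Graphs without i-vertices.} Here $\EE'^\perp=Z\otimes V$, where $Z$ is as in Lemma \ref{lem:euler} and has rank $b_1$. The integrand must have degree $E-1$ along $\Delta$. For even $n$ this forces $E=1$. For odd $n$ it forces $b_1=E-1$ with $b_1$ even. So there are two vertices and $2a+1$ edges, and the integral is a constant multiple of $p(V)^a$.

\emph{Graphs with i-vertices, in a split model.} Here
\[
\EE'^\perp=(Z_T\otimes\R^j)\oplus(Z_N\otimes N)
\]
as a bundle with connection. Both $Z_T$ and $Z_N$ are as in Lemma \ref{lem:euler}. For $Z_T$ the subspace $C\subset\R^E$ consists of the coboundaries of all functions on the vertices, so the rank is $b_1$. For $Z_N$ it is the subspace of $\R^{E_\theta}$ given by the functions that vanish on the i-vertices, so the rank is $\ord\Gamma$.

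The bundle $\R^j$ is flat and $j\ge2$, so Lemma \ref{lem:euler} gives zero unless $b_1=0$. Let $\Gamma$ be a tree. If $E=1$ we get $\pm1$, or $\pm e(N)$ when $\Gamma=L$.

Suppose that $E>1$ and that the weight is not zero. By Lemma \ref{lem:elem}(1) all i-vertices are univalent, so $E_\eta=0$. By Lemma \ref{lem:euler}, $q$ is odd and $E-1=\ord\Gamma$ is even, say $2a$. Thus $t=1$ and $\Gamma$ is a star. Take for $\Delta$ the positive orthant of $S^{2a}$. Then $Z_N$ is its tangent bundle, and
\[
\int_\Delta e(Z_N)=\pm2\cdot2^{-(2a+1)}=\pm4^{-a}.
\]
The weight is therefore $\pm(p(N)/4)^a$.

\emph{Trees in the standard model.} Apart from the single $\eta$-edge, we may again assume $E_\eta=0$. Then $\EE'$ contains $\R^E\otimes T$, and $\EE'^\perp=Z_N\otimes N$ with the tensor product connection. The computation is the same as before. This proves (2).

\emph{The form $\gamma$.} If $n$ is even, then $\gamma^2=0$, so
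\[
w(\Gamma)=w^\psi(\Gamma)+\sum_e\pm\gamma\,w^\psi(\Gamma\setminus e).
\]
The sum is over the $\theta$-edges, and disconnected graphs contribute zero. A graph with a multiple $\theta$-edge is zero for even $n$. This gives (3).

It also gives (1) with a universal simple weight $m$. The terms of $m$ that contain $\gamma$ are $\gamma\mathsf G$ and multiples of $\gamma p^a$ on stars with one more $\theta$-edge. So $m(\ell,0,\gamma)=\delta$.

Finally, apply Proposition \ref{prop:stokes} to the split model over $\Gr_q(\R^M)\times S^{n-1}$ in which $N$ is tautological and, for even $n$, $\gamma$ is the volume form of the sphere. In each degree $R_0[p]$ injects into the forms on this base when $M$ is large. Hence $m$ is Maurer--Cartan. \qed

\subsection{One-loop graphs for $j=2$}
Let $F\to\Gr_j(\R^n)$ be the sphere bundle of $T$. For $v\in S^{j-1}$ define
\[
\varphi_v:\I\to F,\qquad\varphi_v(\iota)=\big(\iota(\R^j),\ \iota v/|\iota v|\big).
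\]
We write $\Av$ for the average with respect to $vol_{S^{j-1}}$.

Suppose that $\Gamma$ has exactly one $\eta$-edge. Regard its i-vertices as points of $T$. The direction of the $\eta$-edge then defines a map to $F$, which is a fiber bundle by $SO(n)$-equivariance. Let $b_\Gamma$ be the integral of the product of the $\theta$-forms along its fibers. This is an $SO(n)$-invariant form on $F$, and in the standard model
\begin{equation}\label{eq:b}
w(\Gamma)=\pm\Av\,\varphi_v^*b_\Gamma .
\end{equation}

Let $\Lambda$ be the tree with i-vertices $x_1,\dots,x_4$, e-vertices $y_1,y_2$ and $\theta$-edges
\[
e_0=y_1y_2,\quad e_1=x_1y_1,\quad e_2=y_2x_2,\quad e_3=x_3y_1,\quad e_4=y_2x_4 .
\]
Let $\Gamma_1\in\D_1$ be $\Lambda$ with the $\eta$-edge $x_1x_2$ added.

\begin{prop}\label{prop:surf}
If $j=2$ and $n\ge6$ is even, then $I$ is a cochain map on $\D_{\le1}$.
\end{prop}

\begin{proof}
Trees with at least three vertices have weight zero by Proposition \ref{prop:faces}(2). Suppose that $\Gamma$ is simple, has at least three vertices, and has $b_1=1$ and $w(\Gamma)\ne0$.

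By Lemma \ref{lem:elem} every e-vertex has valence at least three, and there is at most one $\eta$-edge, which lies on the cycle. So every i-vertex meets a $\theta$-edge, and $2E_\theta\ge s+3t$. With $r=\ord\Gamma$ we get $s+t\le2r$ and $s=r+E_\eta$. By \eqref{eq:degree},
\[
\deg w(\Gamma)=3+qr-(s+t)\ge3+(q-2)r .
\]
This degree is at most $\dim\Gr_2(\R^n)=2q$ if $E_\eta=0$. It is at most $\dim F=2q+1$ if $E_\eta=1$, by \eqref{eq:b}. Since $q\ge4$, either $r=2$, or $r=3$, $q=4$, $s+t=6$ and $E_\eta=1$.

Let $r=2$. If $E_\eta=0$, then $s=2$. The valence condition forces $t=2$ and $E\ge5$, which contradicts $b_1=1$. If $E_\eta=1$, then $\Gamma$ is a triangle with two $\theta$-edges, or $Y$ with an $\eta$-edge added. Each has an automorphism that exchanges two $\theta$-edges and fixes the others. Since $n$ and $j$ are even, $\Gamma=-\Gamma$.

Let $r=3$. Then $\Gamma$ is $\Lambda$ with an $\eta$-edge added. Either it has such an automorphism, or it is $\Gamma_1$. In the latter case $b_{\Gamma_1}$ is an invariant form of top degree on $F$. Its integral along the fibers of $F\to\Gr_2(\R^6)$ is $\pm w(\Lambda)=0$, so $b_{\Gamma_1}=0$.

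Every case contradicts $w(\Gamma)\neq0$, and Proposition \ref{prop:stokes} finishes the proof.
\end{proof}

\section{Non-vanishing results}\label{sec:nonvanish}

In this section $w$ is the face weight of the standard model. We use twice that on $\Gr_2(\R^{r+2})$
\begin{equation}\label{eq:quadric}
p_{\lfloor r/2\rfloor}(N)=\pm e(T)^{2\lfloor r/2\rfloor}\ne0
\end{equation}
in cohomology. Indeed, this Grassmannian is a quadric of complex dimension $r$, and $\pm e(T)$ is the hyperplane class.

\subsection{From faces to knots}
Let $\alpha$ be an alternating $d$-form on $\Hom(\R^j,\R^n)$, with $d\ge2$. For covectors $k_a$ on $\R^j$ and vectors $n_a\in\R^n$, write $\alpha[k]=\alpha(k_1\otimes n_1,\dots,k_d\otimes n_d)$. Then:

\smallskip
\noindent$(*)$ \emph{If $\alpha[k]=0$ whenever $\sum k_a=0$, then $\alpha[k]$ is alternating in $k_1,\dots,k_d$.}
\smallskip

To see this, substitute $k_d=-\sum_{a<d}k_a$. The resulting $d-1$ terms have different multidegrees, so each is zero. Thus $\alpha[k]$ vanishes when $k_d=k_a$, and the transpositions $(a\,d)$ generate the symmetric group.

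\begin{lem}\label{lem:inj}
If $\alpha\in\Omega^d(\I)$ is not zero and $d>j$, then $\lb\alpha\ne0$.
\end{lem}

\begin{proof}
Suppose $\lb\alpha=0$, and let $\iota\in\I$. Choose a long knot $f$ that is affine with linear part $\iota$ on some ball. Let $\xi_1,\dots,\xi_d:\R^j\to\R^n$ be supported in this ball.

Evaluate $\lb\alpha$ on $\xi_{j+1},\dots,\xi_d$ at the knot $f+\sum_{a\le j}\epsilon_a\xi_a$, and take the coefficient of $\epsilon_1\cdots\epsilon_j$. This gives
\[
\int\sum_{\pi\in\mathfrak S_j}\alpha_\iota(\partial_1d\xi_{\pi(1)},\dots,\partial_jd\xi_{\pi(j)},d\xi_{j+1},\dots,d\xi_d)\,dx=0 .
\]
The integrand has constant coefficients, and its symbol is $\det(k_1,\dots,k_j)\,\alpha_\iota[k]$. Integration by parts shows that the symbol vanishes when $\sum k_a=0$.

The determinant is not identically zero on that subspace, because $d>j$. By $(*)$, $\alpha_\iota[k]$ is alternating in $d>j$ covectors on $\R^j$. Hence $\alpha_\iota=0$.
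\end{proof}

\subsection{Trees}
In this subsection $q=2k+1$ and the volume forms are arbitrary.

\begin{lem}\label{lem:Y}
For some $\iota$ and some vectors $n_a$, the function $w(Y)_\iota[k]$ is not alternating in the covectors. In particular $w(Y)\ne0$.
\end{lem}

\begin{proof}
Normalize the e-vertex $y$ to lie in $S(N)$. Then $\pm w(Y)$ is the fiber integral of $\vartheta^3$, where $\vartheta(y)=\pm\int_{x\in T}\theta(y-x)$.

The form $\vartheta$ has fiber integral one and is odd under the antipodal map. It is closed, since $d\vartheta=\pm w(L)=0$. So its class is half the Euler class of the vertical tangent bundle of $S(N)$, whose square is $p_k(N)$. As in \cite{BC}, it follows that $w(Y)$ represents $\pm p_k(N)/4$ on $\Gr_j(\R^n)$.

By \eqref{eq:quadric}, its restriction to $\Gr_2(\R^{q+2})$ is not zero. Thus $w(Y)_\iota[k]\ne0$ for some $4k\ge4$ covectors that lie in one plane.
\end{proof}

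\begin{prop}\label{prop:zero}
If $q$ is odd, then $I$ is not a cochain map on $\D_0$.
\end{prop}

\begin{proof}
Let $\Gamma$ be obtained from $Y$ by joining $j$ new i-vertices to one of its i-vertices by $\theta$-edges. By Lemma \ref{lem:elem},
\begin{equation}\label{eq:defect}
dI(\Gamma)-I(\delta\Gamma)=\pm\int_{\R^j}D^*w(Y)\wedge\omega^j,\qquad\omega=\int_{x'\in\R^j}\theta\big(f(x')-f(x)\big).
\end{equation}
The form $\omega$ on $\K\times\R^j$ has even degree $q-1$.

Take $\iota$ from Lemma \ref{lem:Y}, and a unit vector $u\notin T=\iota(\R^j)$ at which $vol_{S^{n-1}}\neq0$. Choose covectors $\kappa_1,\dots,\kappa_j$ on $\R^n$ that vanish on $u$ and restrict to a basis of $T^*$.

By applying a compactly supported diffeomorphism to $\iota_0$, we find a long knot $f$ with the following properties. It is affine on disjoint balls $B_0,\dots,B_j$ with centers $x_0,\dots,x_j$, and $df_{x_0}=\iota$. For $a\ge1$ the vector $f(x_a)-f(x_0)$ is a positive multiple of $u$. The hyperplane $\ker\kappa_a$ is spanned by $u$, the image of $df_{x_a}$, and $q-2$ further vectors.

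Multiply these $q-2\ge1$ vectors by a bump function concentrated near $x_a$, to get variations of $f$ supported in $B_a$. Contracting $\omega$ with them gives a $1$-form $\beta_a$ on $B_0$. Up to a non-zero factor, $\beta_a(x_0)$ is as close to $\kappa_a\circ\iota$ as we wish. So we may assume that $\beta_1\wedge\dots\wedge\beta_j\ne0$ at $x_0$.

Evaluate \eqref{eq:defect} on these $j(q-2)$ variations and on variations $\xi_1,\dots,\xi_{4k}$ supported in $B_0$. Each of the $j+1$ balls must contain one of the $j+1$ points of integration. On a ball where $f$ is affine, $D^*w(Y)$ requires $4k>q-2$ variations. So the point $x$ lies in $B_0$, and $D^*w(Y)$ takes all the $\xi_a$. The value is
\[
\pm j!\int_{B_0}w(Y)_\iota(d\xi_1,\dots,d\xi_{4k})\,\beta_1\wedge\dots\wedge\beta_j .
\]
If this always vanished, rescaling the $\xi_a$ towards $x_0$ would give $\int w(Y)_\iota(d\xi_1,\dots,d\xi_{4k})\,dx=0$ for all $\xi_a$. By $(*)$ this contradicts Lemma \ref{lem:Y}.
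\end{proof}

\subsection{One loop}
Here the volume forms are round.

\begin{prop}\label{prop:one}
Let $n$ and $j$ be even, and let $j\ge4$ or $q=2$. Then $dI(\Gamma_1)\ne I(\delta\Gamma_1)$.
\end{prop}

\begin{proof}
Every proper connected full subgraph of $\Gamma_1$ with at least three vertices has an e-vertex of valence at most two. So the difference is $\lb{w(\Gamma_1)}$. The degree of $w(\Gamma_1)$ is $j+3q-5>j$. By Lemma \ref{lem:inj} it suffices to prove $w(\Gamma_1)\ne0$.

\emph{Step 1: reduction to $b=b_{\Gamma_1}$.} The automorphism of $\Lambda$ that exchanges $x_1$ and $x_2$ permutes the edges evenly. Since $n$ and $j$ are even, $b$ is therefore invariant under the antipodal map of $F$.

The maps $\varphi_v$ are $GL_n$-equivariant. Evaluate \eqref{eq:b} on vector fields coming from $\mathfrak{gl}_n$, at the point $\iota=\iota_0\circ\mathrm{diag}(1,\epsilon,\dots,\epsilon)$. As $\epsilon\to0$, the vector $\iota v/|\iota v|$ tends to $\pm(1,0,\dots,0)$ for almost all $v$. So the value tends to the value of $\pm b$ on the same vector fields. By homogeneity, $w(\Gamma_1)=0$ would imply $b=0$.

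\emph{Step 2: a formula for $b$.} Apply the argument for \eqref{eq:master} to $\Lambda$, with $\EE=\R^5\otimes\R^n$ and $\Delta=\{\tau_0=1\}$. Then $\EE'=(\R^5\otimes T)\oplus(A\otimes N)$, where $A$ is spanned by
\[
\alpha_1=\tau_1e_1-e_0+\tau_3e_3,\qquad\alpha_2=e_0-\tau_2e_2-\tau_4e_4 .
\]
Put $Z=A^\perp$. Let $\zeta\in Z$ be the unit vector in the direction of $e_0+e_1/\tau_1+e_2/\tau_2$, and put $Z'=Z\cap\zeta^\perp$.

The component of a point of $\EE'$ in $\zeta\otimes T$ is a positive multiple of $\zeta\otimes(x_2-x_1)$. We integrate out the other components by Lemma \ref{lem:MQ}. With $\EE''=(\zeta\otimes T)\oplus(Z\otimes N)$ this gives
\[
b(T,u)=\pm\int_{\tau\in\Delta,\ c>0}U_{\EE''}(\zeta\otimes cu).
\]

\emph{Step 3: restriction to a product.} Write $\R^n=V_1\oplus V_2$ with $\dim V_2=3$. Restrict to the planes $T=T_1\oplus T_2$ with $T_i\subset V_i$ and $\dim T_2=1$. Then $N=N_1\oplus N_2$, with ranks $q-2$ and $2$. The bundle $\EE''$ splits accordingly with its connection, so the integrand is a product $U_1\wedge U_2$.

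Work at a point with $u\in T_1$. The form $U_2$ has degree seven and comes from the product of $\Delta$ with the total space of $T_2\to S^2$, which has dimension seven. So it takes all the directions of $\Delta$, and $U_1$ may be computed with $\tau$ constant:
\[
U_1=\pm U_{V_1}(cu)\wedge e(N_1)^2 .
\]
Passing from $u$ to $cu$ multiplies $U_2$ by $c$. After integration over $c$, the first factor thus gives a non-zero multiple of $vol_{S(V_1)}\wedge e(N_1)^2$ on $S(T_1)$.

This form is not zero. That is clear if $q=2$. If $j\ge4$, it follows by applying \eqref{eq:quadric} inside the fiber $\Gr_{j-2}(\R^{n-4})$ of $S(T_1)\to S(V_1)$.

It remains to show that $\int_\Delta U_2\ne0$ along the zero section of $T_2$. There $U_2$ is a non-zero multiple of the fiber differential times the Pfaffian of the $Z\otimes N_2$ block of the curvature. The second fundamental form on this block has two orthogonal components, in $A\otimes N_2$ and in $Z'\otimes T_2$. So the block is
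\[
\Omega_Z\otimes1+P'\otimes\Omega_{N_2},
\]
where $P'$ is the projection onto $Z'$. Identify $N_2$ with a complex line, and let $\varepsilon$ be the area form of $S^2$. Expanding a $3\times3$ determinant, we find that the Pfaffian is
\[
\pm\det(\varepsilon P'-\sqrt{-1}\,\Omega_Z)=\pm\varepsilon\wedge\zeta^T\Omega_Z^2\zeta .
\]

\emph{Step 4: the form $\zeta^T\Omega_Z^2\zeta$ vanishes nowhere on $\Delta$.} Let $Q$ be the projection onto $A$. Write $Q\Xi\zeta=(\beta_1,\beta_2)$ in an orthonormal frame of $A$. By \eqref{eq:curv},
\[
\zeta^T\Omega_Z^2\zeta=\pm2\,\big((Q\Xi Q)^2\big)_{12}\wedge\beta_1\wedge\beta_2 .
\]
The form $\alpha_i^T\Xi\zeta$ is a nowhere zero multiple of $d\tau_i$. Hence $\beta_1\wedge\beta_2$ is a nowhere zero multiple of $d\tau_1\wedge d\tau_2$.

The Gram matrix of $\alpha_1,\alpha_2$ is
\[
M=\begin{pmatrix}1+\tau_1^2+\tau_3^2&-1\\-1&1+\tau_2^2+\tau_4^2\end{pmatrix},
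\]
and in the frame $(\alpha_1,\alpha_2)M^{-1/2}$ we have $Q\Xi Q=\frac12M^{-1/2}\,dM\,M^{-1/2}$. The off-diagonal entry of its square is the pull-back of an area form on the space of positive matrices modulo scalars. Since $M_{12}=-1$, it is a nowhere zero multiple of $dM_{11}\wedge dM_{22}$.

The product is a nowhere zero multiple of $d\tau_1\wedge\dots\wedge d\tau_4$. Its integral over the connected manifold $\Delta$ is not zero, so $b\neq0$.
\end{proof}

\subsection{Two loops}
Here the volume forms are arbitrary. Let $\Gamma_2\in\D_2$ have three i-vertices $1,2,3$, the $\theta$-edges $12$ and $13$, and the $\eta$-edges $12$ and $23$.

\begin{prop}\label{prop:two}
For all $n$ and $j$ we have $dI(\Gamma_2)-I(\delta\Gamma_2)=\lb{w(\Gamma_2)}\ne0$. If $n$ is odd, then $\delta\Gamma_2=0$, and $w(\Gamma_2)$ is closed and represents $\pm\frac12[\nu]\ne0$.
\end{prop}

\begin{proof}
There is only one hidden face, and $w(\Gamma_2)$ has degree $2n-3>j$. By Lemma \ref{lem:inj}, the first claim follows once $w(\Gamma_2)\ne0$. Let $v,v'$ be the directions of the $\eta$-edges. Then
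\[
w(\Gamma_2)=\pm\Av\,\kappa(\iota v,\iota v'),\qquad\kappa(u,u')=\theta(u)\wedge\int_{c>0}\theta(u+cu'),
\]
where $\kappa$ is a form on the space of independent pairs in $\R^n$. Since $vol_{S^{j-1}}$ has even density, we may replace $\kappa$ by $\frac12\kappa^s$, where
\[
\kappa^s(u,u')=\kappa(u,u')+\kappa(u,-u').
\]

\emph{Let $n$ be odd.} Then $\theta(-u)=-\theta(u)$. So the two arcs in $\kappa^s$ combine into the half great circle from $u$ through $u'$ to $-u$. Thus $\kappa^s$ is the pull-back, under orthonormalization, of the fiber integral of $vol\times vol$ along the orthonormalization map from independent pairs in $S^{n-1}\times S^{n-1}$ to $V_{n,2}$. That fiber integral is a top form of total integral $\pm1$.

For fixed $v,v'$ the resulting map $\I\to V_{n,2}$ is homotopic to $(v_1,v_2)$ or to $(v_1,-v_2)$. Reversing the second vector has degree $(-1)^{n-1}=1$. So $[w(\Gamma_2)]=\pm\frac12[\nu]$. This class is not zero, since its pull-back to $SO(n)$ is the generator of degree $2n-3$ of the real cohomology ring.

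Collapsing $\{1,3\}$ or $\{2,3\}$ gives a non-simple graph, and collapsing $\{1,2\}$ gives zero because $G=0$. Hence $\delta\Gamma_2=0$.

\emph{Let $n$ be even,} and suppose $w(\Gamma_2)=0$. The value of $\kappa^s$ on fixed vector fields from $\mathfrak{gl}_n$ is a bounded function. By dominated convergence its average over $(\iota v,\iota v')$ vanishes also when $\iota$ has rank two.

Let $\rho\ge0$ be the density of $vol_{S^{n-1}}$. Let $\Pi$ be a plane on whose unit circle $\rho$ is not identically zero, and let $\iota$ map onto $\Pi$. Using an angle $\phi$ on $\Pi$, put
\[
K(\phi,\phi')=\rho(\phi)\rho(\phi')\sin^{n-2}(\phi-\phi')\ge0 .
\]
This function is symmetric and has period $\pi$ in each variable. For two lines in $\Pi$ with angles $\phi_1\le\phi_2\le\phi_1+\pi$, put
\[
J=\int_{\phi_1}^{\phi_2}\int_{\phi_2}^{\phi_1+\pi}K(\phi,\phi')\,d\phi'\,d\phi .
\]
Then $J$ is a symmetric Lipschitz function of the two lines. It vanishes when they coincide, and it is positive when they differ and $\rho(\phi_1)>0$.

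Evaluate $\kappa^s$ on an element $X\in\mathfrak{gl}(\Pi)$ and on a basis of $\Hom(\Pi,\Pi^\perp)$. Up to a non-zero constant the value is
\[
X(\phi_1)\Big(\int_{\phi_1}^{\phi_2}-\int_{\phi_2}^{\phi_1+\pi}\Big)K(\phi_1,\phi)\,d\phi=X(\phi_1)\frac{\partial J}{\partial\phi_1}.
\]
By the symmetry of $J$, its average is half the derivative of $\Av J(\iota v,\iota v')$ along $X$. So $\Av J(g\iota v,g\iota v')$ does not depend on $g\in GL^+(\Pi)$.

This average tends to zero as $g$ tends to a map of rank one. But it is positive for a suitable rotation $g$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
In cases (1) and (2), $I$ is a cochain map by \cite[Theorem 1.2]{S}. In case (3) it is one by Proposition \ref{prop:surf}.

Conversely, Proposition \ref{prop:zero} excludes odd $q$ and Proposition \ref{prop:two} excludes $g\ge2$, for all volume forms. The cases that remain have $g=1$, even $n$ and $j$, and either $j\ge4$ or $(n,j)=(4,2)$. They are excluded by Proposition \ref{prop:one}. \qed

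\begin{thebibliography}{99}

\bibitem{BG} P.-H. Balduf and D. Gaiotto, \emph{Combinatorial proof of a non-renormalization theorem}, arXiv:2408.03192.

\bibitem{BH} P.-H. Balduf and S. Hu, \emph{The topological form is the Pfaffian form}, arXiv:2503.09558.

\bibitem{BC} R. Bott and A. S. Cattaneo, \emph{Integral invariants of $3$-manifolds}, J. Differential Geom. \textbf{48} (1998), 91--133.

\bibitem{BT} R. Bott and C. Taubes, \emph{On the self-linking of knots}, J. Math. Phys. \textbf{35} (1994), 5247--5287.

\bibitem{CR} A. S. Cattaneo and C. A. Rossi, \emph{Wilson surfaces and higher dimensional knot invariants}, Comm. Math. Phys. \textbf{256} (2005), 513--537.

\bibitem{DR} V. A. Dolgushev and C. L. Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra \textbf{430} (2015), 260--302.

\bibitem{GKW} D. Gaiotto, J. Kulp and J. Wu, \emph{Higher operations in perturbation theory}, arXiv:2403.13049.

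\bibitem{GT} N. Gauniyal and V. Turchin, \emph{Goussarov--Polyak--Viro type formulas for $(4k-1)$-dimensional knots and links in $\R^{6k}$}, arXiv:2511.14668.

\bibitem{KW} A. Khoroshkin and T. Willwacher, \emph{Real models for the framed little $n$-disks operads}, arXiv:1705.08108.

\bibitem{Ko} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol.~II, Birkh\"auser, 1994, 97--121.

\bibitem{LV} P. Lambrechts and I. Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. \textbf{230} (2014), no.~1079.

\bibitem{MQ} V. Mathai and D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

\bibitem{S} K. Sakai, \emph{Configuration space integrals for embedding spaces and the Haefliger invariant}, J. Knot Theory Ramifications \textbf{19} (2010), 1597--1644; arXiv:0811.3726.

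\bibitem{SW} K. Sakai and T. Watanabe, \emph{$1$-loop graphs and configuration space integral for embedding spaces}, arXiv:1002.4696.

\bibitem{Ta} M. Takase, \emph{A geometric formula for Haefliger knots}, Topology \textbf{43} (2004), 1425--1447.

\bibitem{Tu} V. Turchin, \emph{Hodge-type decomposition in the homology of long knots}, J. Topol. \textbf{3} (2010), 487--534; arXiv:0812.0204.

\bibitem{TW} V. Turchin and T. Willwacher, \emph{Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma}, Amer. J. Math. \textbf{140} (2018), 277--316.

\bibitem{WW} M. Wang and B. R. Williams, \emph{Factorization algebras from topological-holomorphic field theories}, arXiv:2407.08667.

\bibitem{Wa} T. Watanabe, \emph{Configuration space integral for long $n$-knots and the Alexander polynomial}, Algebr. Geom. Topol. \textbf{7} (2007), 47--92.

\bibitem{Y1} L. Yoshioka, \emph{Cocycles of the space of long embeddings and BCR graphs with more than one loop}, arXiv:2212.01573.

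\bibitem{Y2} L. Yoshioka, \emph{On hidden face contributions of configuration space integrals for long embeddings}, arXiv:2410.13168.

\end{thebibliography}

\end{document}
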